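\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Exact Transmuted Spins and the KPZ Formula\\ in Topologically Massive Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I obtain in closed form, to all orders in the gravitational couplings, the transmuted spin and the Aharonov-Bohm coefficient of charged particles in topologically massive gravity. The result rules out the conjecture that this coefficient obeys the Knizhnik-Polyakov-Zamolodchikov formula. That formula is instead satisfied exactly by the masses of bodies whose exterior geometry does not rotate.
\end{abstract}

Three-dimensional gravity has long been used to test ideas about the gravitational dressing of particles. The simplest model with a propagating graviton is topologically massive gravity \cite{djt}. Coupled to a topologically massive photon and a massive charged scalar, it has the Lagrangian three-form
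\begin{equation}
L=\kappa\, e\cdot R+\beta\cdot T
+\frac{k'}{8\pi}\,\omega\cdot\Big(d\omega+\frac13\,\omega\times\omega\Big)
+\frac{k}{8\pi}\,A\,dA+L_m .
\label{lag}
\end{equation}
Here $R=d\omega+\frac12\omega\times\omega$, $T=de+\omega\times e$, and $L_m$ contains the Maxwell term and the minimally coupled scalar. The signature is $(+,-,-)$, $(u\times v)^a=\epsilon^{abc}u_bv_c$ with $\epsilon^{012}=1$, and wedge products are understood. Space is a plane, and $\kappa=1/8\pi G$ may have either sign. The photon has mass $M$ and the graviton has mass $|\mu|$, where\footnote{My $k'$ is the $SL(2,R)$ level in its standard normalization. With the curvature normalized as in Ref.~\cite{acks2}, the coefficient called $k'$ there is four times mine. This factor plays no role in the disagreement found below.}
\begin{equation}
\mu=\frac{4\pi\kappa}{k'}=\frac{1}{2Gk'} .
\end{equation}

The amplitude for two charges with momenta $p_1,p_2$ to exchange a small momentum $q$ contains the Aharonov-Bohm term
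\begin{equation}
-16\pi i\,\Delta_{AB}\,\frac{\epsilon_{\mu\nu\lambda}\,p_1^\mu p_2^\nu q^\lambda}{q^2} .
\label{ab}
\end{equation}
For unit charges and no gravity $\Delta_{AB}=1/k$. This is also the ``transmuted'' spin that each particle acquires from the gauge field.

In two-dimensional gravity, bare and dressed conformal weights are related by the Knizhnik-Polyakov-Zamolodchikov (KPZ) formula \cite{kpz,ddk}
\begin{equation}
\hat\Delta-\hat\Delta_0=\frac{\hat\Delta(1-\hat\Delta)}{c+2},
\qquad
c_M=13-6(c+2)-\frac{6}{c+2},
\label{kpz}
\end{equation}
where $c_M$ is the central charge of the matter. Amelino-Camelia, Kogan and Szabo \cite{acks,acks2,ac} conjectured that gravity dresses (\ref{ab}) in the same way, with $c=-k'-4$:
\begin{equation}
\Delta_{AB}-\frac1k=\frac{\Delta_{AB}(\Delta_{AB}-1)}{k'+2} .
\label{conj}
\end{equation}
Their evidence was a one-loop calculation in the limit $\mu,M\to\infty$ at fixed $k,k'$, with the reported result $1/k+1/kk'$. Low-order calculations for spinning matter followed \cite{ks}.

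Other work has determined the spin and statistics of sources in the linearized theory \cite{anyons}, and their scattering at tree level or in the leading eikonal approximation \cite{tree,bem}. Exact scattering results are known for test particles on a cone \cite{cone} and for two bodies in Einstein gravity \cite{twobody,bms}. I am not aware of an exact result for the theory (\ref{lag}).

I shall show that an isolated system with rest energy $E$, charge $Q$ and canonical (integer-quantized) angular momentum $\ell$ has transmuted spin
\begin{equation}
\Delta(E,\ell,Q)=\frac{\ell+Q^2/k-k'\eta^2}{1-2\eta},
\qquad \eta=2GE .
\label{spin}
\end{equation}
For two scalars with masses $m_i$, charges $Q_i$ and any center-of-mass energy $E$ in the range specified below, I find
\begin{equation}
2\Delta_{AB}=\Delta(E,0,Q_1+Q_2)-\Delta(m_1,0,Q_1)-\Delta(m_2,0,Q_2).
\label{main}
\end{equation}
These formulas are exact in the nonlinear classical theory. They also hold to all loop orders, with the low-energy values of $G$, $k'$ and $m_i$, given the usual decoupling of massive fields in perturbation theory.

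They give $\Delta_{AB}=1/k$ in the limit in which (\ref{conj}) was proposed. I confirm the absence of the term $1/kk'$ by a separate argument on the one-loop graphs. I then show that (\ref{spin}) does contain the complete KPZ formula, as a relation among masses.

\bigskip

Let us begin with the classical fields far from an isolated system. All propagating modes are massive, so $R$, $\beta$, $dA$ and the scalar decay exponentially. In the rest frame what remains is the spinning cone \cite{djh} threaded by a flux:
\begin{equation}
\begin{gathered}
e^0=dt+4Gs\,d\theta,\qquad e^1+ie^2=e^{i\theta}(dr+i\alpha r\,d\theta),\\
\omega=2\eta\,n\,d\theta,\qquad A=-\frac{2Q}{k}\,d\theta .
\end{gathered}
\label{ext}
\end{equation}
Here $n=(1,0,0)$ and $\alpha=1-2\eta>0$. The factor $e^{i\theta}$ is needed for the frame to extend over the whole plane, and the flux is fixed by Gauss's law. The deficit angle is $4\pi\eta$, and the energy conjugate to $t$ is $E=\kappa\oint\omega^0=\eta/2G$. The parameter $s$ measures the rotation of the exterior. The interior need not be stationary, symmetric or weakly curved.

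I now relate $s$ to $\ell$ by the Noether-charge method \cite{iw}. Related first integrals and charges for solutions with two Killing vectors were found in Refs.~\cite{clement}. Denote the fields by $\Psi$ and put $P_\Psi=\partial L/\partial(d\Psi)$. The canonical one-form on a time slice $\Sigma$ is $\Theta(\delta)=\int_\Sigma\sum_\Psi\delta\Psi\,P_\Psi$, with
\begin{equation}
P_\omega=\kappa e+\frac{k'}{8\pi}\omega,\qquad P_e=\beta,\qquad
P_A=\frac{k}{8\pi}A+\dots
\end{equation}
The omitted Maxwell term and the momentum of the scalar decay exponentially.

A rotation acts on the fields as $\delta_R=-{\cal L}_\xi-n\times{}$, where $\xi=\partial_\theta$ and the second term rotates the frame indices. It preserves both (\ref{ext}) and $\Theta$, so its generator is $\ell=\Theta(\delta_R)$. A rotation by $2\pi$ is the identity on every field, so this is the angular momentum that is quantized in integers. It vanishes for a rotationally invariant configuration.

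Both parts of $\Theta(\delta_R)$ are surface terms. Since $L$ involves no background fields,
\[
i_\xi L=\sum_\Psi\Big[(i_\xi\Psi)\,\frac{\partial L}{\partial\Psi}+(i_\xi d\Psi)\,P_\Psi\Big].
\]
Together with ${\cal L}_\xi=i_\xi d+d\,i_\xi$ and the field equations, this gives
\begin{equation}
\sum_\Psi({\cal L}_\xi\Psi)P_\Psi=i_\xi L+d\sum_\Psi(i_\xi\Psi)P_\Psi .
\end{equation}
The term $i_\xi L$ vanishes on $\Sigma$, because $\xi$ is tangent to $\Sigma$. For the frame rotation I use the field equation of $\omega$, namely $\kappa T+\frac{k'}{4\pi}R+e\times\beta=0$, and obtain
\begin{align}
-(n\times\omega)\cdot P_\omega-(n\times e)\cdot P_e
&=-n\cdot\Big(\kappa\,\omega\times e+\frac{k'}{8\pi}\,\omega\times\omega+e\times\beta\Big)
\nonumber\\
&=d\Big(\kappa e^0+\frac{k'}{4\pi}\omega^0\Big).
\end{align}
Integrating over $\Sigma$ and inserting (\ref{ext}), one finds
\begin{align}
\ell&=\oint\Big(\kappa e^0+\frac{k'}{4\pi}\omega^0\Big)
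-\oint\big[(i_\xi\omega)\cdot P_\omega+(i_\xi A)P_A\big]
\nonumber\\
&=(s+k'\eta)-\Big(2\eta s+k'\eta^2+\frac{Q^2}{k}\Big).
\label{sum}
\end{align}

The first integral is the charge that sources $\omega^0$, that is, the spin:
\begin{equation}
\Delta\equiv s+k'\eta=s+E/\mu .
\label{defspin}
\end{equation}
Eliminating $s$ from (\ref{sum}) gives (\ref{spin}). Eliminating $\eta$ instead gives
\begin{equation}
\Delta-\Delta_0=\frac{\Delta^2-s^2}{k'},\qquad \Delta_0\equiv\ell+\frac{Q^2}{k},
\label{quad}
\end{equation}
where $\Delta_0$ is the spin in the absence of gravity. For a light neutral scalar one recovers $s\simeq-m/\mu$ and a spin of order $Gm^2/\mu$, the effects known from the linearized theory \cite{anyons}.

The same $\Delta$ governs the statistics. Take two widely separated bodies at relative rest. Their holonomies are screw motions about parallel axes, so $\eta$ and $s$ are additive, and so are $Q$ and $\Delta$. Applying (\ref{sum}) to the pair and to each body gives
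\begin{equation}
\ell-\ell_1-\ell_2=-2\Delta_{12},\qquad
\Delta_{12}=\frac{Q_1Q_2}{k}+\eta_1\Delta_2+\eta_2\Delta_1-k'\eta_1\eta_2 .
\label{pair}
\end{equation}
Carrying one body slowly around the other amounts to rotating the pair by $2\pi$ and undoing the rotation of each body. The resulting phase is $\oint\Theta=2\pi(\ell-\ell_1-\ell_2)=-4\pi\Delta_{12}$. For identical bodies (\ref{sum}) says that $\Delta_{12}=\Delta_1-\ell_1$. With $\ell_1$ an integer, an exchange therefore gives $e^{-2\pi i\Delta_1}$. This is the spin-statistics relation of the nonlinear theory.

\bigskip

Let us now consider scattering. In the center-of-mass frame the kinematic factor in (\ref{ab}) is, up to orientation, $\frac E2\cot\frac\chi2$, where $\chi$ is the scattering angle. Since $i\cot\frac\chi2=\sum_\ell{\rm sgn}(\ell)\,e^{i\ell\chi}$, the amplitude (\ref{ab}) is the Born term of the phase shifts $\delta_\ell=-\pi\Delta_{AB}\,{\rm sgn}\,\ell$. The definition that extends to all orders is thus
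\begin{equation}
\Delta_{AB}=\lim_{\ell\to+\infty}\frac{\delta_{-\ell}-\delta_\ell}{2\pi}.
\label{defab}
\end{equation}
Through one loop this is literally the coefficient in (\ref{ab}). Indeed, the long-range Born phases are proportional to $|\ell|$ and ${\rm sgn}\,\ell$. The product of any two of them is a polynomial in $\ell$, which contributes only at $\chi=0$.

Large $|\ell|$ means a large impact parameter $b$. Up to exponentially small terms, spacetime is then flat outside the two bodies. Continue the coordinates (\ref{ext}) of the pair inward until one of the bodies is reached, from the side opposite to the other. The functions
\begin{equation}
X^0=t+4Gs\,\theta,\qquad X^1+iX^2=re^{i\alpha\theta}
\end{equation}
are Minkowski coordinates, and the body moves along a straight line in them.

Along this line $\alpha\theta$ changes by $\pm\pi$, according to the sense in which the bodies pass each other. I take $|GE|$ small enough that $\alpha>0$ and that this sense is the sign of $\ell$, as it is at $G=0$. No expansion in $G$ or in the velocities is made. At early and late times $r\simeq v|X^0-X^0_c|$, with the same constant $X^0_c$. Writing this as $r\simeq v|t-t_{\rm in,out}|$, one has
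\begin{equation}
\theta_{\rm out}-\theta_{\rm in}=\pm\frac{\pi}{\alpha},\qquad
t_{\rm out}-t_{\rm in}=\mp\frac{4\pi Gs}{\alpha}.
\label{geo}
\end{equation}
The result is the same for either body. The first relation is familiar from Einstein gravity \cite{cone,twobody}.

In terms of the radial action $W=2\delta_\ell-\pi|\ell|$, the two quantities in (\ref{geo}) are $-\partial W/\partial\ell$ and $\partial W/\partial E$. On the other hand, (\ref{spin}) and (\ref{defspin}) give
\begin{equation}
\frac{\partial\Delta}{\partial\ell}=\frac1\alpha,\qquad
\frac{\partial\Delta}{\partial E}=\frac{4Gs}{\alpha}.
\label{der}
\end{equation}
Hence $W\pm\pi\Delta$ is constant for each sense of passage.

To fix the constants, let the velocities tend to zero at fixed $b$. There is no static force, so the radial momentum and $W$ tend to zero. Meanwhile $\Delta$ tends to $\Delta_1+\Delta_2$, by additivity at rest. Therefore, for two scalars,
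\begin{equation}
\delta_\ell=\pm\frac\pi2\Big[\ell-\Delta(E,\ell,Q_1+Q_2)+\Delta_1+\Delta_2\Big],
\qquad \ell\to\pm\infty .
\label{shift}
\end{equation}
Substitution in (\ref{defab}) gives (\ref{main}). For unit charges and equal masses it reads
\begin{align}
\Delta_{AB}&=\frac{2/k-GE^2/\mu}{1-4GE}-\frac{1/k-2Gm^2/\mu}{1-4Gm}
\nonumber\\
&=\frac1k-\frac{2G\,p_1\cdot p_2}{\mu}+\frac{4G(2E-m)}{k}+O(G^2).
\label{explicit}
\end{align}

Two limits provide checks. First, the wave equation for a test particle of energy $\varepsilon$ in the exterior of body 1 is solved by Bessel functions of order $|\ell+2Q_1Q_2/k+4Gs_1\varepsilon|/\alpha_1$, as in Refs.~\cite{cone}. This agrees with (\ref{shift}) linearized in $Q_2$ and $\varepsilon$.

Second, at lowest order in $G$ each particle carries a flux $p_i^a/\kappa$ of $\omega^a$. The gravitational Chern-Simons term then assigns the phase $k'p_1\cdot p_2/4\pi\kappa^2$ to each linking of the world lines. Dividing by $-4\pi$ reproduces the second term of the expansion in (\ref{explicit}). This term is the parity-odd massless pole of one-graviton exchange \cite{bem}.\footnote{Ref.~\cite{acks2} finds zero for this pole. The propagator printed in its Eq.~(17) is symmetric in the index pairs $(\mu\nu)$ and $(ij)$, but it is contracted with vertices carrying $(\mu i)$ and $(\nu j)$. With that pairing the parity-odd terms cancel.}

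\bigskip

Let us turn to loop corrections. I work in perturbation theory about flat space, with counterterms that respect the gauge symmetries and keep the cosmological constant at zero. I use decoupling in its standard form: at large distances the amplitudes follow from a local effective action for the massless fields and the world lines of the particles \cite{gr}. Renormalizability is not needed.

Order the terms of this action by their scaling under $e\to be$, with $\omega$ and $A$ fixed. The only terms that grow like $b$ are the Einstein term and the mass terms $-m_i\int d\tau_i$. Call their sum $S_1$. The only terms of order $b^0$ are the two Chern-Simons terms, the couplings $Q_i\int A$, and the spin couplings, which read $-\Delta_i\int\omega^0$ for particles at rest. Call their sum $S_0$. All other terms vanish as $b\to\infty$.

The photon appears only in $S_0$, and its integral is Gaussian. It yields the linking number of the world lines, together with local framing terms that shift the spin couplings and $k'$ \cite{pw}. From here on $G$, $k'$, $m_i$ and $\Delta_i$ denote the total low-energy coefficients.

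In the remaining integral $1/b$ is the loop-counting parameter. Up to terms that vanish at large $b$, the phase shift is therefore the classical one plus the contribution of the one-loop determinant of $S_1$. Since $S_1$ is invariant under reflections, that contribution is the same for $\ell$ and $-\ell$, and it drops out of (\ref{defab}). The same counting, with the radius of the contour in place of $b$, leaves the reflection-odd surface charge (\ref{sum}) uncorrected. It remains to show that $k$ is not renormalized, and that the $\Delta_i$ have the values (\ref{spin}) with $\ell_i=0$.

For $k$ the argument of Coleman and Hill \cite{ch} applies. (The one-loop gravitational correction was treated in Ref.~\cite{lvn}.) A coefficient of the effective action can be computed with an infrared cutoff on the photon and graviton lines, and such a cutoff does not affect charge conservation. The term $A\,dA$ is quadratic and independent of the metric. An external photon therefore enters a loop graph only through its field strength or through closed scalar lines.

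The resulting vertices for neutral fields are gauge invariant. They are also analytic at zero momentum, because the scalar is massive. Each vertex with at least three legs thus carries one power of the momentum of each of its photons. Graphs built from such vertices contribute $O(q^2)$ to the photon self-energy, whereas a shift of $k$ would be $O(q)$. The remaining graphs contain only scalar lines and are even under reflections. So $k$ is unchanged.

As for the spins, (\ref{sum}) assigns to each particle some real number $\ell_i$. For a system of particles the surface charge $\ell$ generates rotations. It can therefore differ only by a constant from the integer-valued orbital angular momentum of the world lines.

To find this constant, take the particles at rest. Then $2\pi$ times the orbital angular momentum is the value of $S_0$ on a slow rotation of their positions by $2\pi$. Each pair contributes $-4\pi Q_iQ_j/k$ through the photon, $-4\pi(\Delta_i\eta_j+\Delta_j\eta_i)$ through the spin couplings, and $4\pi k'\eta_i\eta_j$ through the gravitational Chern-Simons term. The orbital angular momentum is thus $-2\sum_{i<j}\Delta_{ij}$, which equals $\ell-\sum_i\ell_i$ by (\ref{sum}).

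By charge conjugation, particles and antiparticles have the same value $\ell_1$. A state of $N$ well-separated quanta therefore has $\ell\in{\mathbb Z}+N\ell_1$. But $\ell$ is measured at infinity and is conserved in every collision, while pair creation changes $N$ by two. It follows that $2\ell_1$ is an integer. Being a power series in the couplings with no constant term, $\ell_1$ vanishes. This establishes (\ref{spin}) and (\ref{main}) to all orders.

\bigskip

Let us compare with the conjecture (\ref{conj}). When $\mu\to\infty$ at fixed $k'$, physical masses and energy, one has $G=1/2k'\mu\to0$. Equation (\ref{explicit}) then gives
\begin{equation}
\Delta_{AB}\longrightarrow\frac1k
\end{equation}
at every order in $1/k'$, in contradiction with (\ref{conj}). At finite $\mu$ the coefficient depends on the energy, so (\ref{conj}) cannot hold there either.

The disagreement starts at one loop, where it can be examined without the effective theory. Ref.~\cite{acks2} finds that the self-energy and vertex corrections do not change $\Delta_{AB}$. It attributes the whole term $1/kk'$ to the ladder graphs, in which the scalars exchange one photon and one graviton. The vertices of these graphs come from the scalar action and do not involve $\kappa$, $\mu$ or $M$.

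In Landau gauge the graviton propagator \cite{dy} has the form
\begin{equation}
D(p)=\frac1\kappa\,\frac{N_0(p)+\mu N_1(p)+\mu^2N_2(p)}{(p^2)^3\,(p^2-\mu^2)},
\end{equation}
where the tensors $N_j$ are polynomials independent of $\mu$. The identity
\begin{equation}
\frac{1}{(p^2)^3(p^2-\mu^2)}=\frac{1}{\mu^6(p^2-\mu^2)}-\sum_{j=1}^3\frac{1}{\mu^{2j}(p^2)^{4-j}}
\end{equation}
splits $D$ into a massive part and a massless part. The massless part is $1/\kappa$ times a polynomial in $1/\mu$. The photon propagator splits in the same way, and its massless part is $1/k$ times a polynomial in $1/M$. I regulate the separate integrals dimensionally.

Introduce Feynman parameters $x$ for the graviton, $y$ for the photon, and $z_1,z_2$ for the internal scalar lines, with $z_i=0$ if a line is absent. The parity-odd part of each term is $\epsilon_{\mu\nu\lambda}p_1^\mu p_2^\nu q^\lambda$ times parameter integrals with polynomial numerators. Their denominators are powers of
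\begin{equation}
{\cal D}=x\,m_g^2+y\,m_\gamma^2-xy\,q^2+(z_1+z_2)^2m^2-z_1z_2\,w .
\end{equation}
Here $m_g^2\in\{0,\mu^2\}$ and $m_\gamma^2\in\{0,M^2\}$. For the box $w=E^2$, and for the crossed box $w=4m^2-E^2-q^2$.

Take $0<E^2<4m^2$ and small complex $q^2$. The real part of the last two terms of ${\cal D}$ is then at least a positive multiple of $(z_1+z_2)^2$. If either exchanged line is massive, $xy\,q^2$ is uniformly small compared with the first two terms. The integral is then analytic at $q^2=0$. The residue of the pole (\ref{ab}) vanishes in this range of $E^2$, and hence, by analytic continuation, at physical energies.

The pole can therefore come only from the term in which both exchanged lines are massless. That term is $1/\kappa k$ times a polynomial in $1/\mu$ and $1/M$, and it tends to zero with $1/\kappa$. A contribution $1/kk'$ would be proportional to $\mu/\kappa k$, which requires a positive power of $\mu$. The ladder graphs cannot produce it.

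\bigskip

Let us finally see where the KPZ formula does hold. Call a body \emph{static} if its exterior does not rotate, so that $s=0$. This is one condition on its mass, namely $m=\mu\Delta$. It corresponds to the critical relation between mass and spin known for sources in topologically massive gravity \cite{anyons,critical}. By (\ref{der}), it also selects the mass at which the transmuted spin is stationary.

For a static body (\ref{sum}) becomes
\begin{equation}
k'\eta(1-\eta)=\hat\Delta_0-1,\qquad
\hat\Delta_0\equiv\frac{Q^2}{k}+\ell+1 .
\label{static}
\end{equation}
The corresponding mass is positive when $\mu(\hat\Delta_0-1)>0$. For $\ell=-1$, $\hat\Delta_0$ is the weight of the primary field of charge $Q$ in the $U(1)$ current algebra. Larger values of $\ell$ give the weights of its descendants.

The identity operator corresponds to the neutral body with $\ell=-1$. Its static mass $m_*=\eta_*/2G$ is determined by $k'\eta_*(1-\eta_*)=-1$. Measure all static masses in this unit by setting
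\begin{equation}
\hat\Delta\equiv1-\frac{m}{m_*} .
\end{equation}
With $\eta=(1-\hat\Delta)\eta_*$, the left side of (\ref{static}) equals $-(1-\hat\Delta)+k'\eta_*^2\,\hat\Delta(1-\hat\Delta)$. Therefore
\begin{equation}
\hat\Delta-\hat\Delta_0=\frac{\hat\Delta(1-\hat\Delta)}{c+2},\qquad
c+2\equiv-\frac{1}{k'\eta_*^2}=\frac{1-\eta_*}{\eta_*} .
\label{kpzmass}
\end{equation}
This is exactly the KPZ formula, including its linear term. Adding $c+2$ to its inverse gives $1/[\eta_*(1-\eta_*)]-2=-k'-2$, so that
\begin{equation}
c=-k'-4-\frac{1}{c+2},\qquad c_M=25+6k' .
\end{equation}
With $k'$ the low-energy level, the identification $c=-k'-4$ assumed in Refs.~\cite{acks,ac} emerges up to terms of order $1/k'$.

Two features of (\ref{kpz}) now acquire a geometric meaning. The first is its pair of branches, for which Ref.~\cite{acks2} asked for a three-dimensional interpretation. They are the roots $\eta$ and $1-\eta$ of (\ref{static}). The root that gives $\hat\Delta=0$ at $\hat\Delta_0=0$ has a deficit angle below $2\pi$. The other has a deficit angle above $2\pi$ and cannot occur in an open space.

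The second is the barrier at $c_M=1$. The value $\eta_*=\frac12\big(1-\sqrt{1+4/k'}\,\big)$ is complex precisely for $-4<k'<0$, which is the range $1<c_M<25$. As $c_M$ rises to $1$, the exterior of the reference body degenerates from a cone into a cylinder.

For $k'<0$, Eq.~(\ref{static}) is the dressing condition $\hat\Delta_0+a(Q_L-a)=1$ of David, Distler and Kawai \cite{ddk}, with background charge $Q_L=\sqrt{-k'}$ and Liouville momentum $a=Q_L\eta$. The condition $\eta<\frac12$ is then Seiberg's bound \cite{seiberg}. The interpretation of Liouville momenta as deficit angles is familiar in two dimensions \cite{seiberg} and in anti-de Sitter gravity \cite{krasnov}. Here it follows from the angular momentum constraint of (\ref{lag}).

I have not derived a boundary Liouville theory, and the quantum statements above are perturbative. Within these limits, the relation between topologically massive gravity and Liouville theory proposed in Ref.~\cite{carlip} is supported by the masses of static bodies. The Aharonov-Bohm coefficient is instead given by (\ref{main}).

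\begin{thebibliography}{99}

\bibitem{djt} S. Deser, R. Jackiw and S. Templeton, Ann. Phys. 140 (1982) 372.

\bibitem{acks2} G. Amelino-Camelia, I.I. Kogan and R.J. Szabo, hep-th/9610057.

\bibitem{kpz} V.G. Knizhnik, A.M. Polyakov and A.B. Zamolodchikov, Mod. Phys. Lett. A3 (1988) 819.

\bibitem{ddk} F. David, Mod. Phys. Lett. A3 (1988) 1651;
J. Distler and H. Kawai, Nucl. Phys. B321 (1989) 509.

\bibitem{acks} G. Amelino-Camelia, I.I. Kogan and R.J. Szabo, Nucl. Phys. B480 (1996) 413.

\bibitem{ac} G. Amelino-Camelia, hep-th/9701161.

\bibitem{ks} I.I. Kogan and R.J. Szabo, hep-th/9703071.

\bibitem{anyons} S. Deser, Phys. Rev. Lett. 64 (1990) 611;
S. Deser and J.G. McCarthy, Nucl. Phys. B344 (1990) 747.

\bibitem{tree} S. Deser, J. McCarthy and A.R. Steif, hep-th/9307092;
S. Dengiz, E. Kilicarslan and B. Tekin, arXiv:1311.4736.

\bibitem{bem} D.J. Burger, W.T. Emond and N. Moynihan, arXiv:2103.10416.

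\bibitem{cone} G. 't Hooft, Commun. Math. Phys. 117 (1988) 685;
S. Deser and R. Jackiw, {\it ibid.} 118 (1988) 495;
P. de Sousa Gerbert and R. Jackiw, {\it ibid.} 124 (1989) 229.

\bibitem{twobody} S. Carlip, Nucl. Phys. B324 (1989) 106;
A. Bellini, M. Ciafaloni and P. Valtancoli, hep-th/9511207.

\bibitem{bms} F.A. Bais, N.M. Muller and B.J. Schroers, hep-th/0205021.
The connection between gravitational phase shifts and spin sum rules is developed there for Einstein gravity.

\bibitem{djh} S. Deser, R. Jackiw and G. 't Hooft, Ann. Phys. 152 (1984) 220.

\bibitem{iw} V. Iyer and R.M. Wald, Phys. Rev. D50 (1994) 846.

\bibitem{clement} G. Cl\'ement, gr-qc/9404004;
K. Ait Moussa and G. Cl\'ement, Class. Quant. Grav. 13 (1996) 2319;
A. Bouchareb and G. Cl\'ement, arXiv:0706.0263.

\bibitem{gr} T. Appelquist and J. Carazzone, Phys. Rev. D11 (1975) 2856;
W.D. Goldberger and I.Z. Rothstein, {\it ibid.} D73 (2006) 104029.

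\bibitem{pw} A.M. Polyakov, Mod. Phys. Lett. A3 (1988) 325;
E. Witten, Commun. Math. Phys. 121 (1989) 351.

\bibitem{ch} S. Coleman and B. Hill, Phys. Lett. B159 (1985) 184.

\bibitem{lvn} A. Lerda and P. van Nieuwenhuizen, Phys. Rev. Lett. 62 (1989) 1217.

\bibitem{dy} S. Deser and Z. Yang, Class. Quant. Grav. 7 (1990) 1603.

\bibitem{critical} M.E. Ortiz, Class. Quant. Grav. 7 (1990) L13;
G. Cl\'ement, {\it ibid.} 7 (1990) L193.
For extended sources see A. Edery and M.B. Paranjape, gr-qc/9606029.

\bibitem{seiberg} N. Seiberg, Prog. Theor. Phys. Suppl. 102 (1990) 319.

\bibitem{krasnov} K. Krasnov, hep-th/0008253.

\bibitem{carlip} S. Carlip and I.I. Kogan, Phys. Rev. Lett. 67 (1991) 3647;
S. Carlip, Nucl. Phys. B362 (1991) 111.

\end{thebibliography}
\end{document}
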